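\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\dom}{\mathcal{D}}
\newcommand{\fdom}{\mathcal{Q}}
\newcommand{\LO}{\mathcal{B}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\HP}{\mathfrak{k}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\bZ}{\boldsymbol{Z}}
\newcommand{\bc}{\boldsymbol{c}}
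\newcommand{\loc}{\mathrm{loc}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\Id}{\mathrm{d}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\SP}[2]{\langle #1|#2\rangle}
\newcommand{\ol}{\overline}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\vt}{\vartheta}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Feynman-Kac formulas with spin and non-commuting fields]{Feynman-Kac formulas for Dirichlet-Pauli-Fierz operators with spin and non-commuting singular fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Feynman-Kac formulas for Pauli-Fierz operators on arbitrary open sets, assuming only semiboundedness and the local integrability conditions that make the quadratic form finite on test functions. The particles may carry spin, the coupling functions may be complex and matrix-valued, and the magnetic fields may be distributions. The Feynman-Kac integrand always exists and depends continuously on the coefficients. Under a scalar lower bound on the potential it is a bounded operator and the formulas converge absolutely. This extends a theorem of Matte for spinless particles and real coupling functions. For spin-independent vector potentials and locally integrable magnetic fields we compute the integrand, to which non-commuting fields contribute a L\'evy area. In general the path integral has to be understood as a limit, and an example shows that this cannot be avoided.
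\end{abstract}
\maketitle

\section{Introduction and main results}

\subsection{General introduction}

\noindent
Pauli-Fierz operators describe nonrelativistic particles in a quantized radiation field. For their Dirichlet realizations on an arbitrary open set $\Lambda\subset\RR^\nu$, Matte \cite[Thm.~1.1]{Matte} proved Feynman-Kac formulas in which the classical vector potential and the coupling function need only be locally square-integrable. His theorem has two restrictions that play no role in the definition of the operator. First, the coupling function must be real in a suitable sense, so that all field operators involved commute. Second, the particles must be spinless. The extension to spin is left open in \cite[\S1.3]{Matte}, where it is expected to require conditions on the magnetic fields. The aim of this article is to remove both restrictions.

Let $\HP$ be a separable $L^2$-space, $\omega>0$ a multiplication operator in it, and $\sF$ the bosonic Fock space over $\HP$. The field operator $\vp(f)$ is the sum of the creation and annihilation operators for $f\in\HP$. On $\sH:=\CC^L\otimes\sF$, where $\CC^L$ accounts for spin, we put
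\[
T:=\Id\Gamma(\omega),\quad N:=\Id\Gamma(1),\quad P_n:=1_{\{N\le n\}},\quad
\sH_n:=P_n\sH,\quad\sH_\fin:=\bigcup_n\sH_n.
\]
Fix a basis $(\sigma_\ell)$ of the Hermitian $L\times L$ matrices. Let $\sL$ be the real Hilbert space of all operators
\[
X=M+\sum_\ell\sigma_\ell\,\vp(f_\ell),\qquad|X|^2:=\operatorname{tr}M^2+\sum_\ell\|f_\ell\|^2,
\]
with a Hermitian matrix $M$ and arbitrary $f_\ell\in\HP$. Our {\em coefficients} are
\begin{equation}\label{coeff}
\cA\in L^2_\loc(\Lambda,\sL^\nu),\qquad\bZ=(Z_1,\dots,Z_\nu)\in L^2_\loc(\Lambda,\sL^\nu),\qquad Z_0\in L^1_\loc(\Lambda,\sL).
\end{equation}
Write $\fdom(\cdot)$ for form domains. On the algebraic tensor product $C_0^\infty(\Lambda)\otimes\fdom(T+N)$ in $L^2(\Lambda,\sH)$ we define
\begin{equation}\label{form}
\fh[\Psi]:=\tfrac12\|(\nabla-i\cA)\Psi\|^2+\|T^{1/2}\Psi\|^2+\int_\Lambda\SP{\Psi}{Z_0\Psi}_{\sH}\,\Id x-2\Re\SP{\nabla\Psi}{\bZ\Psi}.
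\end{equation}
Thus $\cA$ is the sum of the classical and quantized vector potentials, and the potential is the distribution $Z_0+\Div\bZ$. If $\fh$ is semibounded, then the Dirichlet-Pauli-Fierz operator $H$ is the selfadjoint operator representing the lower semicontinuous envelope of $\fh$. This envelope is the closure whenever $\fh$ is closable, but we shall not need closability.

\begin{ex}\label{exPauli}
Let $\nu=3$, $L=2$, and let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices. Take $\cA=A+\vp(G)$ with any $A\in L^2_\loc(\Lambda,\RR^3)$ and $G\in L^2_\loc(\Lambda,\HP^3)$, and let $0\le V\in L^1_\loc(\Lambda)$. The standard model for one electron with spin is given by the nonnegative form
\begin{equation}\label{Pauli}
\tfrac12\|\sigma\cdot(\nabla-i\cA)\Psi\|^2+\|T^{1/2}\Psi\|^2+\|V^{1/2}\Psi\|^2.
\end{equation}
Expanding the square shows that this is \eqref{form} with
\[
Z_j=-\frac12\sum_{k,\ell}\epsilon_{jk\ell}\,\sigma_\ell\cA_k,\qquad
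Z_0=V-\frac12\sum_{j,k,\ell}\epsilon_{jk\ell}\,\sigma_\ell\Im\SP{G_j}{G_k}.
\]
Here $\Div\bZ=-\frac12\sigma\cdot\curl\cA$ is the Zeeman term, and nothing has been assumed about $\curl A$ or $\curl G$. Several electrons are treated in the same way. Spin-dependent $\cA$, as allowed in \eqref{coeff}, arise from spin-orbit couplings.
\end{ex}

\subsection{The main theorem}

\noindent
We fix $t>0$ and let $B$ be the coordinate process on $C([0,t],\RR^\nu)$. Let $\PP_x$ be the Wiener measure with starting point $x$, let $\PP_{y,x}$ be the law of the Brownian bridge from $y$ to $x$, and let $p_t$ be the heat kernel of $\frac12\Delta$. The measure
\begin{equation}\label{defQ}
\QQ:=\int\PP_x\,\Id x=\iint p_t(x,y)\,\PP_{y,x}\,\Id x\,\Id y
\end{equation}
is invariant under time reversal. We use the following notation.
\begin{itemize}
\item[$\triangleright$] $\Omega_\Lambda$ is the set of paths that stay in $\Lambda$. {\em Convergence in measure} means convergence in $\QQ$-measure on $\Omega_{\Lambda'}$ for every open $\Lambda'\Subset\Lambda$. Continuity of a path functional in the coefficients refers to this convergence and to the topologies in \eqref{coeff}.
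\item[$\triangleright$] We abbreviate $I(v):=\int_0^tv(B_s)\Id s$ and $w_{f,g}:=\ol{f(B_t)}g(B_0)$. Then
\begin{equation}\label{Ibd}
\int_{\Omega_\Lambda}I(|v|)\,\Id\QQ\le t\|v\|_{L^1(\Lambda)},\qquad\int_{\Omega_\Lambda}|w_{f,g}|\,\Id\QQ\le\|f\|_2\|g\|_2.
\end{equation}
\item[$\triangleright$] Coefficients are {\em smooth} if they are restrictions of smooth functions on $\RR^\nu$ that are bounded together with their derivatives. In this case we put $\cC:=\frac12\cA^2-\frac i2\Div\cA+Z_0+\Div\bZ$. For $\phi,\psi\in\sH_n$ we let $W^n_t(\phi,\psi):=\SP{\phi}{\psi^n_t}$, where $\psi^n$ is the mild solution in $\sH_n$ of the It\^o equation
\begin{equation}\label{SDEn}
\Id\psi^n_s=iP_n\cA(B_s)\psi^n_s\cdot\Id B_s-(T+P_n\cC(B_s))\psi^n_s\,\Id s,\qquad\psi^n_0=\psi.
\end{equation}
\item[$\triangleright$] We pick open sets $\Lambda_n\Subset\Lambda$ increasing to $\Lambda$ and put
\[
v_n:=\big(n^2(|\cA|^2+|\bZ|^2+|Z_0|)-r_n\big)_+,\qquad\rho_n:=1_{\Omega_{\Lambda_n}}e^{-I(v_n)},
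\]
with any constants $r_n$ so large that $\int_{\Lambda_n}v_n\le2^{-n}$. By \eqref{Ibd}, $\rho_n\to1$ a.e. on $\Omega_\Lambda$.
\end{itemize}

\begin{thm}\label{main}
Assume \eqref{coeff} and let $\phi,\psi\in\sH_\fin$.
\begin{enumerate}
\item[(1)] Each $W^n_t(\phi,\psi)$ has a unique continuous extension from smooth to arbitrary coefficients. The limit
\[
W_t(\phi,\psi):=\lim_{n\to\infty}W^n_t(\phi,\psi)
\]
exists a.e. on $\Omega_\Lambda$ and is again continuous in the coefficients.
\item[(2)] If $\fh$ is semibounded, then, for all $f,g\in L^2(\Lambda)$,
\begin{equation}\label{FKlim}
\SP{f\phi}{e^{-tH}g\psi}=\lim_{n\to\infty}\int\rho_n\,w_{f,g}\,W^n_t(\phi,\psi)\,\Id\QQ.
\end{equation}
\item[(3)] Suppose that $\bZ=0$ and $T+Z_0(x)\ge\lambda(x)$ a.e., for some $\lambda\in L^1_\loc(\Lambda,\RR)$. Then $W_t(\phi,\psi)=\SP{\phi}{W_t\psi}$ for a strongly measurable $W_t:\Omega_\Lambda\to\LO(\sH)$ with $\|W_t\|\le e^{-I(\lambda)}$. If the form of $-\frac12\Delta+\lambda$ is semibounded on $C_0^\infty(\Lambda)$, then $\fh$ is semibounded and, for all $\Psi\in L^2(\Lambda,\sH)$ and a.e. $x\in\Lambda$,
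\begin{equation}\label{FK}
(e^{-tH}\Psi)(x)=\EE_x\big[1_{\Omega_\Lambda}W_t^*\Psi(B_t)\big]
=\int_\Lambda p_t(x,y)\,\EE_{y,x}\big[1_{\Omega_\Lambda}W_t\Psi(y)\big]\Id y,
\end{equation}
where all integrals converge absolutely.
\end{enumerate}
\end{thm}

\begin{proof}
See Sect.~\ref{secFK}.
\end{proof}

The integrand can be computed when the vector potential does not act on the spin and the potential is a function. So suppose that
\begin{equation}\label{abelian}
\cA=A+\vp(G),\qquad\bZ=0,\qquad Z_0=V+\sum_\ell\sigma_\ell\,\vp(F_\ell),
\end{equation}
where $A\in L^2_\loc(\Lambda,\RR^\nu)$, $G\in L^2_\loc(\Lambda,\HP^\nu)$, $F_\ell\in L^1_\loc(\Lambda,\HP)$, and $V$ is a locally integrable Hermitian matrix. Let $j_s:\HP\to\hat\HP$ be Nelson's isometries, recalled in Subsect.~\ref{ssecFock}, and put $\check B_s:=B_{t-s}$. As in \cite{Matte}, we define Stratonovich integrals through forward and backward It\^o integrals,
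\begin{equation}\label{defK}
K_s:=\frac12\int_0^sj_rG(B_r)\cdot\Id B_r-\frac12\int_{t-s}^tj_{t-r}G(\check B_r)\cdot\Id\check B_r.
\end{equation}
On $\Omega_{\Lambda'}$ with $\Lambda'\Subset\Lambda$ these integrals are computed with $1_{\Lambda'}G$. We define $\alpha_s$ in the same way, with $A$ in place of $G$ and without the isometries. Finally, we set
\begin{align}
\vt_t&:=\lim_{n\to\infty}\vt^{(n)},\qquad\vt^{(n)}:=\sum_{k=1}^n\Im\SP{K_{(k-1)t/n}}{K_{kt/n}},\label{defarea}\\
\tilde Z_s&:=V(B_s)+\sum_\ell\sigma_\ell\big(\vp(j_sF_\ell(B_s))+2\Im\SP{K_s}{j_sF_\ell(B_s)}\big),\nonumber\\
Y_s&:=\sum_{k=0}^\infty(-1)^k\int_{0<s_1<\dots<s_k<s}\tilde Z_{s_k}\cdots\tilde Z_{s_1}\,\Id s_1\dots\Id s_k.\label{defY}
\end{align}

\begin{thm}\label{explicit}
Assume \eqref{abelian}. Then the limit \eqref{defarea} exists in measure, the series \eqref{defY} converges a.e. on vectors with finitely many bosons, and, for all $\phi,\psi\in\sH_\fin$,
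\begin{equation}\label{Wexpl}
W_t(\phi,\psi)=e^{i\alpha_t+i\vt_t}\SP{\phi}{\Gamma(j_t)^*e^{i\vp(K_t)}Y_t\Gamma(j_0)\psi}\quad\text{a.e. on $\Omega_\Lambda$.}
\end{equation}
\end{thm}

\begin{proof}
See Sect.~\ref{secexpl}.
\end{proof}

\begin{rem}
Let $L=1$, $F_\ell=0$, and let $G$ take values in a completely real subspace invariant under $e^{-s\omega}$. Then $\vt_t=0$ and $Y_t=e^{-I(V)}$. With $\lambda=V$ we recover \cite[Thm.~1.1]{Matte} and the formulas of \cite[Cor.~1.4]{Matte}, the latter without its closability assumption. (The stochastic integrals used there agree with ours: this is clear for smooth coefficients, and they are stable under approximation by \cite[Thm.~9.2, Lem.~9.3]{Matte}.)

For complex $G$ the new phase cannot be omitted. If $G=(h,ih)$ is constant on $\RR^2$ with $h\ne0$, then
\[
\vt_t=\int_0^t\!\!\int_0^s\SP{h}{e^{-(s-r)\omega}h}\,(\Id B^1_r\Id B^2_s-\Id B^2_r\Id B^1_s)
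\]
is a weighted L\'evy area. The real part of the vacuum expectation of $W_t$ is $e^{-\|K_t\|^2/2}\cos\vt_t$, whose mean increases strictly when the phase is dropped.
\end{rem}

\begin{ex}\label{excavity}
Cavities with boundary singularities, which motivate \cite{Matte}, can now be treated with spin. Let $\Lambda\subset\RR^3$ be bounded and simply connected with connected Lipschitz boundary. Let $(E_k,M_k)$ be the real, normalized Maxwell modes for a perfectly conducting boundary, with frequencies $0<\omega_1\le\omega_2\le\dots$. In \eqref{Pauli} take $\HP=\ell^2$, $A=0$, and $G=(\chi_k\omega_k^{-1/2}E_k)_k$ with real $\chi_k$ such that $\sum_k\chi_k^2\omega_k^2<\infty$.

By \cite{Costabel}, square-integrable fields with square-integrable curl and divergence and vanishing normal component belong to $H^{1/2}(\Lambda)\subset L^3(\Lambda)$. Hence $\|M_k\|_3\le C\omega_k$, and $\|\omega^{-1/2}\curl G\|^2=\sum_k\chi_k^2|M_k|^2$ lies in $L^{3/2}(\Lambda)$. We may take $\bZ=0$ and $Z_0=V-\frac12\sigma\cdot\vp(\curl G)$. By \eqref{relT} below and Sobolev's inequality, \eqref{FK} holds with the integrand \eqref{Wexpl}.
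\end{ex}

Absolute convergence also holds for a class of magnetic fields that need not be measures.

\begin{cor}\label{corPauli}
In Example~\ref{exPauli}, let $A\in L^3(\Lambda)+L^\infty(\Lambda)$ and let $G$ be the restriction of a bounded, uniformly continuous map $\RR^3\to\fdom(\omega^{-1})^3$. Then, for all $f,g\in L^2(\Lambda)$ and $\phi,\psi\in\sH_\fin$,
\[
\SP{f\phi}{e^{-tH}g\psi}=\int_{\Omega_\Lambda}w_{f,g}\,W_t(\phi,\psi)\,\Id\QQ,
\]
and the integral converges absolutely.
\end{cor}

In general, however, the limit in \eqref{FKlim} cannot be replaced by a Lebesgue integral, even with a different integrand.

\begin{prop}\label{nogo}
In Example~\ref{exPauli}, let $\Lambda=\RR^3$, $A(x)=(0,x_1^5,0)$, $G=0$, and $V=0$. Let $\psi$ be the vacuum with spin up and let $f,g\in L^2(\RR^3)\setminus\{0\}$. Then no finite complex measure $\mathfrak m$ on path space satisfies
\[
\int\prod_{i=0}^ku_i(B_{s_i})\,\Id\mathfrak m=\SP{f\psi}{u_ke^{-(s_k-s_{k-1})H}\cdots u_1e^{-(s_1-s_0)H}u_0g\psi}
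\]
for all $0=s_0<\dots<s_k=t$ and all bounded continuous $u_i$.
\end{prop}

\begin{proof}
Cor.~\ref{corPauli} and Prop.~\ref{nogo} are obtained in Sect.~\ref{secPauli}.
\end{proof}

Outside Part~(3) we construct $W_t$ only through its matrix elements. We also leave open whether, in full generality, $W^n_t$ can be replaced by $W_t$ in \eqref{FKlim} for suitable scalar cutoffs. This is possible whenever $\bZ=0$ and $\lambda\in L^1_\loc$; see Rem.~\ref{remscalar}.

\subsection{Brief remarks on earlier results}

\noindent
The form of the spinless integrand goes back to Nelson \cite{Nelson} and Hiroshima \cite{Hiroshima}. Spin was included by Hiroshima and L\H{o}rinczi \cite{HL}, through a jump process and a limit of regularized integrands, and by G\"uneysu, Matte, and M{\o}ller \cite{GMM}, through a time-ordered series solving \eqref{SDEn} without the projections. Both papers concern $\Lambda=\RR^\nu$ and regular, real coupling functions. The closest work is \cite{Matte}. Its methods were applied by Hinrichs and Matte \cite{HM} to polarons, where the field is coupled linearly.

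Misumi \cite{Misumi} has recently associated an abstract stochastic transport with vector-valued forms whose semigroups are dominated by a scalar one, and with their potential perturbations. This bears on the existence of some integrand in the situation of Part~(3). Here we construct the integrand from the coefficients and compute it, and Parts~(1) and~(2) need no domination. For singular lower order perturbations of scalar diffusions see \cite{FitzKuwae}, and for smooth first order perturbations on vector bundles see \cite{BG}.

Forward-backward decompositions like \eqref{defK} are due to Lyons and Zheng \cite{LZ}. Stochastic areas of reversible processes were constructed in \cite{LS,BHL}, under ellipticity or H\"older conditions.

\subsection{Organization, proof strategies, and further results}

\begin{itemize}
\item[$\triangleright$] Sect.~\ref{secbasic} collects facts on Fock space and quadratic forms.
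\item[$\triangleright$] Sect.~\ref{secbounded} treats coefficients with values in the bounded operators. The product of two integrands is the integrand of a doubled system, so resolvent convergence for that system makes the integrands a Cauchy sequence. This idea is familiar from two-point motions of stochastic flows; see, e.g., \cite{LJR}. A large scalar potential, which factors out of the integrand, makes the resolvent convergence elementary.
\item[$\triangleright$] In Sect.~\ref{secFK} we remove the cutoff on the boson number and prove Thm.~\ref{main}. An exponential weight in $N$, in the manner of Combes and Thomas \cite{CT}, shows that $W^{n+1}_t-W^n_t$ is exponentially small off a set of small measure.
\item[$\triangleright$] In Sect.~\ref{secexpl} we prove a weak type bound for the L\'evy area of square-integrable one-forms and deduce Thm.~\ref{explicit}. The bound adapts Ball's spectral proof \cite{Ball} that Hilbert spaces have Markov type~2.
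\item[$\triangleright$] Sect.~\ref{secPauli} returns to the form \eqref{Pauli}.
\end{itemize}

\section{Basic definitions and facts}\label{secbasic}

\noindent
This section fixes the remaining notation. Scalar products are linear in the second entry. Unless stated otherwise, constants $C$ depend only on $\nu$ and $(\sigma_\ell)$.

\subsection{Operators in Fock space}\label{ssecFock}

\noindent
The following facts are standard; see \cite{Parthasarathy,GMM}. Every $X\in\sL$ changes the boson number by at most one. For $n\ge1$ and $0<\kappa\le1$,
\begin{equation}\label{relN}
\|X(1+N)^{-1/2}\|\le C|X|,\qquad\|(e^{\kappa N}Xe^{-\kappa N}-X)P_n\|\le C\kappa\sqrt n\,|X|.
\end{equation}
For $f,f_\ell\in\fdom(\omega^{-1})$ and $\ve>0$,
\begin{equation}\label{relT}
\begin{gathered}
\|\vp(f)(1+T)^{-1/2}\|\le2\|f\|_{\fdom(\omega^{-1})},\\
\ve T+\sum_\ell\sigma_\ell\,\vp(f_\ell)\ge-\frac C\ve\sum_\ell\|\omega^{-1/2}f_\ell\|^2.
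\end{gathered}
\end{equation}
The Weyl relations read
\begin{equation}\label{Weyl}
\begin{gathered}
e^{i\vp(f)}e^{i\vp(g)}=e^{i\Im\SP gf}e^{i\vp(f+g)},\\
e^{-i\vp(g)}\vp(f)e^{i\vp(g)}=\vp(f)+2\Im\SP gf.
\end{gathered}
\end{equation}

Nelson's isometries map $\HP$ into $\hat\HP:=L^2(\RR,\HP)$ by
\[
(j_sf)(\xi):=\pi^{-1/2}\omega^{1/2}(\xi^2+\omega^2)^{-1/2}e^{-is\xi}f.
\]
They satisfy $j_r^*j_s=e^{-|r-s|\omega}$. For every $h\in\RR$ there are unitaries on $\hat\HP$ that send each $j_s$ to $j_{s+h}$ and to $j_{h-s}$, respectively. Let $\hat\sF_{\le s}$ and $\hat\sF_{\ge s}$ be the Fock spaces over the closed spans of the ranges of $j_r$ with $r\le s$ and $r\ge s$. On exponential vectors one checks the Markov property: for $\eta\in\hat\sF_{\le s}$, $\zeta\in\hat\sF_{\ge s}$, and $u\ge s$,
\begin{equation}\label{Markov}
\SP\zeta\eta=\SP{\Gamma(j_s)^*\zeta}{\Gamma(j_s)^*\eta},\qquad\Gamma(j_u)^*\eta=e^{-(u-s)T}\Gamma(j_s)^*\eta.
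\end{equation}

\subsection{Forms and their operators}

\noindent
We extend a semibounded quadratic form $\fq$ by $+\infty$ outside its domain. Its lower semicontinuous envelope is a closed form, namely the closure of its regular part \cite{Simon}. The corresponding selfadjoint operator $H_\fq$ acts in the closure of the domain. Its resolvent and semigroup are extended by zero on the orthogonal complement.

\begin{lem}\label{lemforms}
Let $\fq_k\ge\fq$ be semibounded forms with $\fq_k[u]\to\fq[u]$ for all $u\in\dom(\fq)$. Then $e^{-tH_{\fq_k}}\to e^{-tH_\fq}$ strongly.
\end{lem}

\begin{proof}
We may assume $\fq\ge0$. Fix $f$ and put $J(u):=2\Re\SP fu-\fq[u]-\|u\|^2$. Passing to the envelope of $\fq$ does not change $\sup J$, and completing the square gives
\[
\|u-(H_\fq+1)^{-1}f\|^2\le\sup J-J(u).
\]
The same holds for $\fq_k$ and its functional $J_k$. Since $\sup J_k\le\sup J$ and $J_k(u)\to J(u)$,
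\[
\limsup_k\|(H_{\fq_k}+1)^{-1}f-(H_\fq+1)^{-1}f\|\le2(\sup J-J(u))^{1/2},\quad u\in\dom(\fq).
\]
So the resolvents converge strongly, and the semigroups are continuous functions of the resolvents.
\end{proof}

\section{Stochastic analysis for bounded operator-valued coefficients}\label{secbounded}

\noindent
In this section $\Lambda$ is bounded, and all path integrals extend over $\Omega_\Lambda$, which has finite measure. We let $\sK$ be any separable Hilbert space and $T\ge0$ any selfadjoint operator in it. We consider triples
\[
\bc=(a,z,z_0),\qquad a,z\in L^2(\Lambda,\LO(\sK))^\nu,\quad z_0\in L^1(\Lambda,\LO(\sK)),
\]
in these Bochner spaces, and write $|a|^2:=\sum_j\|a_j\|^2$ and $|\bc|:=|a|^2+|z|^2+\|z_0\|$. A triple is {\em symmetric} if $a_j^*=-a_j$, $z_j^*=z_j$, and $z_0^*=z_0$. It is {\em regular} if $z_0$ is bounded and $a,z$ are restrictions of bounded $C^1$-functions on $\RR^\nu$ with bounded derivatives. On $C_0^\infty(\Lambda)\otimes\fdom(T)$ we define
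\begin{align*}
\fq_{\bc}[\Phi,\Psi]:={}&\tfrac12\SP{(\nabla+a^*)\Phi}{(\nabla-a)\Psi}+\SP{T^{1/2}\Phi}{T^{1/2}\Psi}\\
&+\SP{\Phi}{z_0\Psi}-\SP{\nabla\Phi}{z\Psi}-\SP{\Phi}{z\cdot\nabla\Psi}.
\end{align*}
With $\Re x:=(x+x^*)/2$ we further set
\[
\mu_{\bc}:=\tfrac12|\Re a|^2+2|z|^2+2|a||z|+\|(\Re z_0)_-\|.
\]
Put $D:=\nabla-a+\Re a$. The first term of $\fq_{\bc}[\Psi]$ has real part $\frac12\|D\Psi\|^2-\frac12\|(\Re a)\Psi\|^2$. The two terms with $z$ are bounded pointwise by $2|z|\|\Psi\|(\|D\Psi\|+|a|\|\Psi\|)$. Hence
\begin{equation}\label{accr}
\Re\fq_{\bc}+\mu_{\bc}\ge0.
\end{equation}

\subsection{Regular coefficients}

\noindent
Let $\bc$ be regular and put $\gamma:=z_0+\Div z-\frac12\Div a-\frac12\sum_ja_j^2$. The equation
\begin{equation}\label{SDE}
\Id\psi_s=a(B_s)\psi_s\cdot\Id B_s-(T+\gamma(B_s))\psi_s\,\Id s,\qquad\psi_0=\psi\in\sK,
\end{equation}
has a unique mild solution, and $\sup_x\EE_x[\sup_s\|\psi_s\|^2]<\infty$; see \cite[Ch.~7]{DPZ}. We put $W^{\bc}(\phi,\psi):=\SP{\phi}{\psi_t}$. Adding a bounded scalar function $v$ to $z_0$ multiplies $W^{\bc}$ by $e^{-I(v)}$.

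Let $H_0:=-\frac12\Delta_\Lambda+T$ with the Dirichlet Laplacian $\Delta_\Lambda$, and let $\fq_0$ be its form. Integration by parts gives
\begin{equation}\label{qreg}
\fq_{\bc}[\Phi,\Psi]=\fq_0[\Phi,\Psi]-\SP{\nabla\Phi}{a\Psi}+\SP{\Phi}{\gamma\Psi}.
\end{equation}
So $\fq_{\bc}$ extends to a closed sectorial form on $\fdom(H_0)$. We call its operator $H_{\bc}$.

\begin{lem}\label{lemreg}
For regular $\bc$, all $f,g\in L^2(\Lambda)$, and all $\phi,\psi\in\sK$,
\[
\SP{f\phi}{e^{-tH_{\bc}}g\psi}=\int w_{f,g}\,W^{\bc}(\phi,\psi)\,\Id\QQ.
\]
\end{lem}

\begin{proof}
Let $\tau$ be the exit time from $\Lambda$. By the Cauchy-Schwarz inequality,
\[
\SP{\Phi}{u_s}:=\int_\Lambda g(x)\,\EE_x\big[1_{\{s<\tau\}}\SP{\Phi(B_s)}{\psi_s}\big]\Id x
\]
defines a bounded family $u_s\in L^2(\Lambda,\sK)$, $s\in[0,t]$. Let $f\in C_0^\infty(\Lambda)$, $\Phi:=f\phi$, $r\le t$, and
\[
f_s:=e^{(r-s)\Delta_\Lambda/2}f,\qquad\phi_s:=e^{-(r-s)T}\phi,\qquad\Phi_s:=f_s\phi_s=e^{-(r-s)H_0}\Phi.
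\]
The process $1_{\{s<\tau\}}f_s(B_s)$, $s\le r$, is a bounded martingale of the Brownian filtration, hence continuous. It vanishes from time $\tau$ on. By It\^o's formula inside $\Lambda$, its differential is $1_{\{s<\tau\}}\nabla f_s(B_s)\cdot\Id B_s$. By the definition of a mild solution, $\SP{\phi_s}{\psi_s}$ has the differential $\SP{\phi_s}{a\psi_s}\cdot\Id B_s-\SP{\phi_s}{\gamma\psi_s}\Id s$. The product rule yields
\[
\SP{\Phi}{u_r}=\SP{\Phi_0}{g\psi}+\int_0^r\big(\SP{\nabla\Phi_s}{au_s}-\SP{\Phi_s}{\gamma u_s}\big)\Id s.
\]
Since $\|\nabla\Phi_s\|\le(r-s)^{-1/2}\|\Phi\|$, this extends to all $\Phi\in L^2(\Lambda,\sK)$. By \eqref{qreg}, $e^{-sH_{\bc}}g\psi$ satisfies the same identity. Hence $d(r):=\|u_r-e^{-rH_{\bc}}g\psi\|$ is bounded by a constant times $\int_0^r(r-s)^{-1/2}d(s)\Id s$, and so $d=0$.
\end{proof}

\subsection{The doubled system}

\noindent
Let $\ol\sK$ be the conjugate Hilbert space and put $\bar x\bar\psi:=\ol{x\psi}$ for operators $x$. On $\sK\otimes\ol\sK$ we use $T\otimes1+1\otimes\bar T$ in place of $T$. Given two triples, let $\bc\boxplus\bc'$ have the entries $x\otimes1+1\otimes\bar x'$, where $x$ and $x'$ are corresponding entries of $\bc$ and $\bc'$. It is symmetric if $\bc$ and $\bc'$ are.

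Suppose that $\bc$ and $\bc'$ are regular. Apply the product rule to the semimartingales $s\mapsto e^{-(r-s)T}\psi_s$ and $s\mapsto e^{-(r-s)T}\psi'_s$. It shows that $\psi_s\otimes\bar\psi'_s$ is the mild solution of \eqref{SDE} for $\bc\boxplus\bc'$. Therefore
\begin{equation}\label{double}
W^{\bc}(\phi,\psi)\,\ol{W^{\bc'}(\phi,\psi)}=W^{\bc\boxplus\bc'}(\phi\otimes\bar\phi,\psi\otimes\bar\psi).
\end{equation}

\begin{lem}\label{lemapriori}
For regular, not necessarily symmetric $\bc$,
\begin{equation}\label{apriori}
\int e^{-4I(\mu_{\bc})}|w_{f,g}|\,|W^{\bc}(\phi,\psi)|^2\,\Id\QQ\le\|f\|\|g\|\|\phi\|^2\|\psi\|^2.
\end{equation}
\end{lem}

\begin{proof}
We have $\mu_{\bc\boxplus\bc}\le4\mu_{\bc}$. By \eqref{accr}, the semigroup of $H_{\bc\boxplus\bc}+4\mu_{\bc}$ consists of contractions. Now apply Lem.~\ref{lemreg} and \eqref{double} with $|f|$ and $|g|$.
\end{proof}

\subsection{Singular coefficients}

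\begin{prop}\label{propbounded}
The map $\bc\mapsto W^{\bc}(\phi,\psi)$ extends uniquely from regular symmetric triples to all symmetric triples so as to be continuous in measure on $\Omega_\Lambda$. The extension satisfies \eqref{double} and \eqref{apriori}. If $\bc$ is symmetric, $v\in L^1(\Lambda,\RR)$, and $v-2\mu_{\bc}$ is bounded from below, then
\begin{equation}\label{FKv}
\SP{f\phi}{e^{-tH_{\fq_{\bc}+v}}g\psi}=\int e^{-I(v)}w_{f,g}\,W^{\bc}(\phi,\psi)\,\Id\QQ,\qquad f,g\in L^2(\Lambda),
\end{equation}
and the integral converges absolutely.
\end{prop}

\begin{proof}
Let $\bc_k\to\bc$ with $\bc_k$ regular and symmetric. Assume at first that the convergence also holds a.e. and that $\sup_k|\bc_k|\in L^1(\Lambda)$. Let $m$ be any integrable function with $m\ge1+C\sup_k|\bc_k|$, where $C$ is large.

{\em Step 1. Convergence of the semigroups.}
Equip $\mathcal V:=\fdom(H_0)\cap\fdom(m)$ with the norm $(\fq_0+m)^{1/2}$. This is the form domain of $S_m\otimes1+1\otimes T$, where $S_m$ is the Dirichlet-Schr\"odinger operator with potential $m$. Since $C_0^\infty(\Lambda)$ is a form core for $S_m$ (see \cite[\S6.1]{FOT}), our test functions are dense in $\mathcal V$. By the Cauchy-Schwarz inequality and the choice of $m$,
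\[
\tfrac12(\fq_0+m)\le\fq_{\bc_k}+m\le\tfrac32(\fq_0+m),
\]
and likewise for $\bc$. So all these forms have closures with domain $\mathcal V$.

The difference $(\fq_{\bc}-\fq_{\bc_k})[\Phi,\Psi]$ has the form $\SP{\nabla\Phi}{b_k\Psi}+\SP{\Phi}{b'_k\cdot\nabla\Psi}+\SP{\Phi}{d_k\Psi}$. Here $b_k,b'_k,d_k\to0$ a.e., and $|b_k|^2+|b'_k|^2+\|d_k\|$ is bounded by a multiple of $m$. The difference is therefore at most
\[
2\|\Phi\|_{\mathcal V}\big(\|b_k\Psi\|+\|m^{-1/2}b'_k\cdot\nabla\Psi\|+\|m^{-1/2}d_k\Psi\|\big)=:\|\Phi\|_{\mathcal V}\,\ve_k(\Psi),
\]
and $\ve_k(\Psi)\to0$ for $\Psi\in\mathcal V$ by dominated convergence. Let $\Psi_k$ and $\Psi$ be the images of a given vector under the inverses of the operators of $\fq_{\bc_k}+m$ and $\fq_{\bc}+m$. Then
\[
\tfrac12\|\Psi_k-\Psi\|_{\mathcal V}^2\le(\fq_{\bc_k}+m)[\Psi_k-\Psi]=(\fq_{\bc}-\fq_{\bc_k})[\Psi_k-\Psi,\Psi],
\]
so $\Psi_k\to\Psi$. Thus the semigroups converge strongly. The same argument applies to $\fq_{\bc_k\boxplus\bc_l}+m$ as $k,l\to\infty$.

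{\em Step 2. Convergence of the integrands.}
For regular symmetric triples and $v=m$, the formula \eqref{FKv} follows from Lem.~\ref{lemreg}: add $m\wedge r$ to $z_0$ and let $r\to\infty$, using monotone convergence of closed forms \cite{Simon}. By \eqref{double},
\[
\int e^{-I(m)}W^{\bc_k}(\phi,\psi)\,\ol{W^{\bc_l}(\phi,\psi)}\,\Id\QQ
\]
is then the matrix element of the semigroup of $\fq_{\bc_k\boxplus\bc_l}+m$ between $1_\Lambda\phi\otimes\bar\phi$ and $1_\Lambda\psi\otimes\bar\psi$. By Step~1 it has a limit as $k,l\to\infty$. Hence $e^{-I(m)/2}W^{\bc_k}(\phi,\psi)$ is a Cauchy sequence in $L^2$. Since $I(m)<\infty$ a.e. by \eqref{Ibd}, $W^{\bc_k}(\phi,\psi)$ converges in measure.

Every convergent sequence of triples has a subsequence with the two extra properties assumed above, and two such sequences with the same limit can be interlaced. So $W^{\bc_k}(\phi,\psi)$ converges for every regular symmetric sequence $\bc_k\to\bc$, to a limit depending only on $\bc$. Regular symmetric triples are dense, and this gives the extension. The identity \eqref{double} passes to the limit, and so does \eqref{apriori} by Fatou's lemma.

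{\em Step 3. The formula.}
We may assume $v\ge2\mu_{\bc}$. By \eqref{apriori} and \eqref{Ibd}, the integral in \eqref{FKv} converges absolutely and is bounded by $\|f\|\|g\|\|\phi\|\|\psi\|$. So we may assume that $f$ and $g$ are bounded. By Steps~1 and~2, \eqref{FKv} holds for every integrable potential $\ge m$, and hence, after a constant shift, for $v+(m-r)_+$. Let $r\to\infty$, using Lem.~\ref{lemforms} on the left and dominated convergence on the right.
\end{proof}

Two further properties pass from regular triples to the extension. Adding a real $v\in L^1(\Lambda)$ to $z_0$ multiplies $W^{\bc}$ by $e^{-I(v)}$. Replacing $\Lambda$ by an open subset $\Lambda'$ does not change $W^{\bc}$ on $\Omega_{\Lambda'}$.

\section{Feynman-Kac formulas for singular coefficients}\label{secFK}

\noindent
We now prove Thm.~\ref{main}. On every open $\Lambda'\Subset\Lambda$, the coefficients \eqref{coeff} define a symmetric triple on $\sK=\sH_n$,
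\[
\bc^n:=(iP_n\cA P_n,\;P_n\bZ P_n,\;P_nZ_0P_n+\Theta_n),\qquad
\Theta_n:=\frac12\sum_jP_n\cA_j(1-P_n)\cA_jP_n.
\]
By \eqref{relN} it depends continuously on the coefficients. Its form is the restriction of $\fh$ to $\sH_n$-valued test functions on $\Lambda'$. For smooth coefficients, its equation \eqref{SDE} is \eqref{SDEn}. Thus Prop.~\ref{propbounded} provides the continuous extension $W^n_t=W^{\bc^n}$, consistently on all $\Omega_{\Lambda'}$.

\subsection{Removing the cutoff on the boson number}

\noindent
Part~(1) is a local statement. So in this subsection $\Lambda$ is bounded and the integrability conditions \eqref{coeff} hold on all of $\Lambda$.

\begin{lem}\label{lemCT}
Let $\phi,\psi\in\sH_{n_0}$ be unit vectors, $n>n_0$, and $0<\kappa\le1$. Put $m_1:=\kappa^2|\cA|^2+\kappa^{-2}|\bZ|^2$ and $m_2:=|\cA|^2+|Z_0|$. Then
\[
\int_{\Omega_\Lambda}e^{-CI(nm_1+\sqrt n\,m_2)}\big|(W^{n+1}_t-W^n_t)(\phi,\psi)\big|^2\Id\QQ\le|\Lambda|\,n^2e^{-2\kappa(n-n_0)}.
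\]
\end{lem}

\begin{proof}
By Fatou's lemma we may assume that the coefficients are smooth. On $\sK:=\sH_n\oplus\sH_{n+1}$ consider the invertible operator
\[
S(\eta,\eta'):=\big(e^{\kappa(N-n)}\eta,\;n^{-1}(\eta'-\eta)\big),
\]
which commutes with $T\oplus T$. The process $S(\psi^n_s,\psi^{n+1}_s)$ solves \eqref{SDE} for the regular triple $\bc=(a,z,z_0)$ with the entries
\[
S(x^n\oplus x^{n+1})S^{-1}=
\begin{pmatrix}e^{\kappa N}x^ne^{-\kappa N}&0\\ n^{-1}(x^{n+1}-x^n)e^{\kappa(n-N)}&x^{n+1}\end{pmatrix},
\]
where $x^n$ runs through the entries of $\bc^n$. The difference $x^{n+1}-x^n$ vanishes on $\sH_{n-1}$. So the large factor $e^{\kappa(n-N)}$ can be omitted. Moreover, $\Theta_n$ is nonnegative, commutes with $N$, and has norm at most $Cn|\cA|^2$. Hence \eqref{relN} gives
\begin{gather*}
|\Re a|\le C(\kappa\sqrt n+1)|\cA|,\qquad|a|\le C\sqrt n\,|\cA|,\qquad|z|\le C\sqrt n\,|\bZ|,\\
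\Re z_0\ge-C(\sqrt n\,|Z_0|+|\cA|^2).
\end{gather*}
Since $|\cA||\bZ|\le m_1$, it follows that $4\mu_{\bc}\le C(nm_1+\sqrt n\,m_2)$. The initial vector $S(\psi,\psi)$ has norm at most $e^{-\kappa(n-n_0)}$, and
\[
W^{\bc}\big((0,\phi),S(\psi,\psi)\big)=n^{-1}(W^{n+1}_t-W^n_t)(\phi,\psi).
\]
The claim follows from Lem.~\ref{lemapriori} with $f=g=1$.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{main}(1)]
With $C$ as in Lem.~\ref{lemCT} and $R>0$, let $\cE\subset\Omega_\Lambda$ be the set where $CI(m_1)\le\kappa$ and $CI(m_2)\le R$. The lemma and \eqref{Ibd} give
\begin{align}
\big\|1_\cE(W^{n+1}_t-W^n_t)(\phi,\psi)\big\|_{L^2(\QQ)}&\le|\Lambda|^{1/2}\,n\,e^{\kappa n_0+(R\sqrt n-\kappa n)/2},\label{summable}\\
\QQ(\Omega_\Lambda\setminus\cE)&\le Ct\big(\kappa\|\cA\|_2^2+\kappa^{-3}\|\bZ\|_2^2+R^{-1}\|m_2\|_1\big).\label{badset}
\end{align}
The right hand side of \eqref{summable} is summable in $n$ and does not involve the coefficients.

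For smooth $\bZ'$, replacing $(\bZ,Z_0)$ by $(\bZ-\bZ',Z_0+\Div\bZ')$ does not change $W^n_t$. This is clear from \eqref{SDEn} for smooth coefficients and follows in general by continuity. Given $\ve>0$, choose first $\kappa$, then $\bZ'$, and then $R$ such that the right hand side of \eqref{badset} is less than $\ve$ after this replacement. By \eqref{summable}, $W^n_t(\phi,\psi)$ converges a.e. on $\cE$. As $\ve$ is arbitrary, it converges a.e.

With the same $\kappa$, $\bZ'$, and $R$, the right hand side of \eqref{badset} stays below $\ve$ in a neighborhood of the given coefficients. In this neighborhood, $1_\cE(W_t-W^n_t)(\phi,\psi)\to0$ in $L^2$ uniformly. Since each $W^n_t(\phi,\psi)$ is continuous in the coefficients, so is $W_t(\phi,\psi)$.
\end{proof}

These bounds are uniform in unit vectors. Together with \eqref{apriori} they show that $W^n_t(\phi,\psi)$ and $W_t(\phi,\psi)$ are also continuous in measure in $\phi,\psi\in\sH_{n_0}$.

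\subsection{Derivation of the formulas}\label{ssecformulas}

\noindent
Now $\Lambda$ is arbitrary again.

\begin{proof}[Proof of Thm.~\ref{main}(2)]
By \eqref{relN}, $\mu_{\bc^n}\le Cn(|\cA|^2+|\bZ|^2+|Z_0|)$. So $v_n-2\mu_{\bc^n}$ is bounded from below for large $n$. By Prop.~\ref{propbounded} on $\Lambda_n$, the $n$-th integral in \eqref{FKlim} equals $\SP{f\phi}{e^{-tH_{\fq_n}}g\psi}$, where $\fq_n$ is the restriction of $\fh+v_n$ to $C_0^\infty(\Lambda_n)\otimes(\sH_n\cap\fdom(T))$.

Let $\fq$ be the restriction of $\fh$ to the union of these spaces. It has the same envelope as $\fh$, because $\fh[P_n\Psi]\to\fh[\Psi]$ for every test function $\Psi$. Furthermore, $\fq_n\ge\fq$, and $\fq_n\to\fq$ on $\dom(\fq)$ since $\int_{\Lambda_n}v_n\to0$. Lem.~\ref{lemforms} finishes the proof.
\end{proof}

We shall twice use the following approximation of coefficients with $\bZ=0$ on a set $\Lambda'\Subset\Lambda$. Multiply them by $1_{\Lambda'}$, project all one-boson functions onto $\HP_R:=1_{[1/R,R]}(\omega)\HP$, and convolve with a nonnegative mollifier. We call the resulting smooth coefficients {\em tame}. They converge on $\Lambda'$ to the given ones as $R\to\infty$ and the mollifier shrinks. Put $\sH^R:=\CC^L\otimes\sF(\HP_R)$. This space is invariant under tame coefficients, and $T\le RN$ on it.

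All three operations preserve the inequality $T+Z_0\ge0$. For the second one, write $\sH=\sH^R\otimes\sF(\HP_R^\perp)$. The new operator is the compression of the old one to the first factor plus $\Id\Gamma(\omega)$ on the second.

\begin{proof}[Proof of Thm.~\ref{main}(3)]
{\em Step 1. The norm bound.} We claim that
\begin{equation}\label{Wnbd}
|W^n_t(\phi,\psi)|\le e^{-I(\lambda)}\|\phi\|\|\psi\|\quad\text{a.e. on $\Omega_\Lambda$.}
\end{equation}
Scalar potentials factor out, so we may assume $\lambda=0$. By continuity we may also assume that the coefficients are tame and $\psi\in\sH^R\cap\sH_n$. On this space $T$ is bounded, and It\^o's formula gives
\begin{equation}\label{energy}
\Id\|\psi^n_s\|^2=-2\SP{\psi^n_s}{(T+Z_0(B_s)+\Theta_n(B_s))\psi^n_s}\,\Id s\le0.
\end{equation}
This proves \eqref{Wnbd}, and $W_t(\phi,\psi)$ obeys the same bound. Letting $\phi,\psi$ run through a countable dense subspace of $\sH_\fin$ over the complex rationals, we obtain the operator $W_t$. It and its adjoint are strongly measurable, because $\sH$ is separable.

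{\em Step 2. The formulas.} Suppose that $-\frac12\Delta+\lambda\ge-c$. For a test function $\Psi$, the function $\|\Psi\|_\sH$ is Lipschitz with compact support, and $|\nabla\|\Psi\|_\sH|\le\|(\nabla-i\cA)\Psi\|_{\sH^\nu}$ since the $\cA_j$ are symmetric. Hence $\fh\ge-c$.

Apply Part~(2) to the coefficients $(\cA,\bZ,Z_0)=(0,0,\lambda)$ and a vector without bosons. Fatou's lemma yields
\[
\int_{\Omega_\Lambda}e^{-I(\lambda)}|w_{f,g}|\,\Id\QQ\le e^{ct}\|f\|\|g\|.
\]
By this bound and \eqref{Wnbd}, dominated convergence applies in \eqref{FKlim} for the given coefficients. Thus
\[
\SP{\Phi}{e^{-tH}\Psi}=\int_{\Omega_\Lambda}\SP{\Phi(B_t)}{W_t\Psi(B_0)}\,\Id\QQ
\]
for $\Phi=f\phi$ and $\Psi=g\psi$. The same bound shows that the integral converges absolutely for all $\Phi,\Psi\in L^2(\Lambda,\sH)$ and is continuous in them. So the identity holds for all $\Phi$ and $\Psi$. The two disintegrations \eqref{defQ} and the selfadjointness of $e^{-tH}$ give \eqref{FK}.
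\end{proof}

\begin{rem}\label{remscalar}
Let $\bZ=0$ and $T+Z_0\ge\lambda\in L^1_\loc$, and assume only that $\fh$ is semibounded. Then \eqref{FKlim} holds with $W_t$ in place of $W^n_t$ and $(\lambda_--n)_+$ in place of $v_n$. Indeed, Part~(3) applies to $Z_0+(\lambda_--n)_+$ on $\Lambda_n$, and Lem.~\ref{lemforms} gives the limit.
\end{rem}

\section{The explicit Feynman-Kac integrand}\label{secexpl}

\noindent
In this section we prove Thm.~\ref{explicit}. Its assertions are local, so we may assume that $A,G\in L^2(\RR^\nu)$ and $V,F_\ell\in L^1(\RR^\nu)$. It\^o's isometry, Doob's inequality, and the reversibility of $\QQ$ give
\begin{equation}\label{Kbd}
\int\|K_s\|^2\Id\QQ\le s\|G\|_2^2,\qquad\int\sup_{s\le t}\|K_s\|^2\Id\QQ\le4t\|G\|_2^2.
\end{equation}
For smooth, compactly supported $G$, the Riemann sums of the two integrals in \eqref{defK} combine to trapezoidal sums. As in \cite[Lem.~8.3]{Matte}, where reality plays no role by linearity, this gives
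\begin{equation}\label{Kdiv}
K_s=\int_0^sj_rG(B_r)\cdot\Id B_r+\frac12\int_0^sj_r\Div G(B_r)\,\Id r.
\end{equation}
In this case $K$ is a continuous semimartingale, and \eqref{defarea} converges to the value at $s=t$ of the It\^o integral $\vt_s:=\Im\int_0^s\SP{K_r}{\Id K_r}$. The analogues of \eqref{Kbd} and \eqref{Kdiv} hold for $\alpha$.

\subsection{A weak type bound for the L\'evy area}

\begin{prop}\label{proparea}
For all $G,G'\in L^2(\RR^\nu,\HP^\nu)$, $n\ge1$, and $\ve>0$,
\begin{align}
\QQ\big(|\vt^{(n)}[G]|>\ve\big)&\le2t\ve^{-1}\|G\|_2^2,\label{weak1}\\
\QQ\big(|\vt^{(n)}[G]-\vt^{(n)}[G']|>\ve\big)&\le4t\ve^{-1}\|G+G'\|_2\|G-G'\|_2.\label{weak2}
\end{align}
Consequently, the limit \eqref{defarea} exists in measure and is continuous in $G$.
\end{prop}

\begin{proof}
By \eqref{Kbd} it suffices to prove \eqref{weak1} for smooth, compactly supported $G$. It also suffices to count the paths that stay in a large open cube containing the support. We periodize $G$ and replace $\QQ$ by the finite measure $\QQ'$ describing Brownian motion on the corresponding torus $\mathbb T$, started with Lebesgue measure. This measure is stationary and reversible, and \eqref{Kbd} holds for it.

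Put $h:=t/n$ and define a contraction $\Pi$ on $L^2(\mathbb T,\sF)$ by
\[
\SP{\Phi}{\Pi\Psi}:=\int\SP{\Phi(B_h)}{M\Psi(B_0)}\,\Id\QQ',\qquad M:=\Gamma(j_h)^*e^{i\vp(K_h)}\Gamma(j_0).
\]
The trapezoidal sums show that reversing the path on $[0,h]$ changes $K_h$ to $-UK_h$, where $U$ is the unitary with $Uj_s=j_{h-s}$. So it changes $M$ to $M^*$, and $\Pi$ is selfadjoint. Likewise, shifting the path by the time $s$ changes $M$ to $\Gamma(j_{s+h})^*e^{i\vp(K_{s+h}-K_s)}\Gamma(j_s)$. By the Markov property of $B$, the integrand of $\Pi^n$ is the time-ordered product of $n$ such factors. By \eqref{Markov} and \eqref{Weyl} this product equals $e^{i\vt^{(n)}}\Gamma(j_t)^*e^{i\vp(K_t)}\Gamma(j_0)$.

The spectral theorem gives $1-\Pi^n\le n(1-\Pi)$. Evaluating this on the constant function equal to the vacuum, we get
\[
\int\big(1-e^{-\|K_t\|^2/2}\cos\vt^{(n)}\big)\Id\QQ'\le n\int\big(1-e^{-\|K_h\|^2/2}\big)\Id\QQ'\le\frac t2\|G\|_2^2.
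\]
The integrand on the left is at least $\frac12(1-\cos\vt^{(n)})$. Replacing $G$ by $\sqrt r\,G$ therefore yields
\[
\int\big(1-\cos(r\vt^{(n)})\big)\Id\QQ'\le rt\|G\|_2^2,\qquad r>0.
\]
Average over $r\in[0,2/\ve]$. The averaged integrand is at least $1/2$ where $|\vt^{(n)}|>\ve$, and \eqref{weak1} follows.

Next, $\vt^{(n)}$ is a real quadratic form in $G$. With $G_\pm:=\delta(G+G')\pm\delta^{-1}(G-G')$ we thus have
\[
\vt^{(n)}[G]-\vt^{(n)}[G']=\tfrac14\big(\vt^{(n)}[G_+]-\vt^{(n)}[G_-]\big).
\]
Applying \eqref{weak1} to $G_\pm$ with $2\ve$ and optimizing over $\delta>0$ gives \eqref{weak2}. This bound is uniform in $n$, so the last assertion follows from the convergence for smooth $G$.
\end{proof}

\subsection{Identification of the integrand}

\begin{proof}[Proof of Thm.~\ref{explicit}]
{\em Step 1. Reduction to tame coefficients.}
Apply the $k$-th term of \eqref{defY} to a unit vector with at most $n_0$ bosons. The result has at most $n_0+k$ bosons. By \eqref{relN} its norm is at most
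\[
\frac{C^k\sqrt{(n_0+k)!}}{k!}\,\big(1+\sup_s\|K_s\|\big)^kI(|Z_0|)^k.
\]
So the series converges in every $\dom(N^p)$, uniformly in $s$. Its sum depends continuously on $K$ in the uniform norm and on $s\mapsto Z_0(B_s)$ in $L^1([0,t],\sL)$. By \eqref{Ibd}, \eqref{Kbd}, and Prop.~\ref{proparea}, the right hand side of \eqref{Wexpl} is continuous in the coefficients. So is the left hand side, and both are continuous in $\psi\in\sH_{n_0}$.

We may therefore assume that the coefficients are tame and that $\psi\in\sH^R\cap\sH_\fin$. After adding a constant to $V$ we also have $T+Z_0\ge0$, by \eqref{relT}.

{\em Step 2. The stochastic differential equation.}
Put
\[
U_s:=e^{i\alpha_s+i\vt_s}e^{i\vp(K_s)},\qquad\eta_s:=U_sY_s\Gamma(j_0)\psi,\qquad\psi_s:=\Gamma(j_s)^*\eta_s.
\]
Given a coefficient $X$, let $\hat X_s$ arise from $X(B_s)$ by applying $j_s$ to all one-boson functions. By \eqref{Weyl}, $\frac{\Id}{\Id s}Y_s=-\tilde Z_sY_s=-U_s^*\hat Z_{0,s}U_sY_s$.

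The map $(\theta,K,\eta)\mapsto e^{i\theta}e^{i\vp(K)}\eta$ on $\RR\times\hat\HP\times\dom(N^2)$ is twice differentiable, with derivatives that are uniformly continuous on bounded sets. By \eqref{Weyl}, moving $(\theta,K)$ by $(\beta+\Im\SP Kk,k)$ multiplies its value by $e^{i(\beta+\vp(k))}$. So its first and second derivatives in such a direction are obtained by applying $i(\beta+\vp(k))$ and $-(\beta+\vp(k))^2$. The It\^o differential of $(\alpha_s+\vt_s,K_s)$ points in such directions. Hence It\^o's formula and \eqref{Kdiv} give
\[
\eta_u=\Gamma(j_0)\psi+\int_0^ui\hat\cA_s\eta_s\cdot\Id B_s-\int_0^u\hat\cC_s\eta_s\,\Id s.
\]
The integrands at time $s$ lie in $\CC^L\otimes\hat\sF_{\le s}$, and $\Gamma(j_s)^*\hat X_s=X(B_s)\Gamma(j_s)^*$. Applying $\Gamma(j_u)^*$ and using \eqref{Markov}, we find that $\psi_s$ is a mild solution of
\[
\Id\psi_s=i\cA(B_s)\psi_s\cdot\Id B_s-(T+\cC(B_s))\psi_s\,\Id s.
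\]
Its paths lie in $\sH^R$ and are continuous in $\dom(N)$.

{\em Step 3. Comparison with \eqref{SDEn}.}
The process $\delta_s:=P_n\psi_s-\psi^n_s$ takes values in $\sH^R\cap\sH_n$, where $T$ is bounded. For large $n$ it starts at $0$. It solves \eqref{SDEn} with the additional terms $b_s\cdot\Id B_s-b'_s\,\Id s$, where
\[
b_s:=iP_n\cA(B_s)(1-P_n)\psi_s,\qquad b'_s:=P_n\cC(B_s)(1-P_n)\psi_s.
\]
As in \eqref{energy}, It\^o's formula gives
\[
\|\delta_t\|^2\le2\Re\int_0^t\SP{\delta_s}{b_s}\cdot\Id B_s+\int_0^t\Big(\|b_s\|^2+2\|\delta_s\|\big(\|\cA(B_s)\cdot b_s\|+\|b'_s\|\big)\Big)\Id s.
\]
Here $\|\delta_s\|\le\|\psi_s\|+\|\psi\|$. By \eqref{relN}, the norms of $b_s$, $\cA(B_s)\cdot b_s$, and $b'_s$ are bounded by an $n$-independent multiple of $\|(1-P_n)(1+N)\psi_s\|$. This tends to zero a.e., uniformly in $s\le t$. Hence $\delta_t\to0$ in measure, and $W_t(\phi,\psi)=\SP{\phi}{\psi_t}$, which is \eqref{Wexpl}.
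\end{proof}

\section{The standard model with spin}\label{secPauli}

\noindent
It remains to prove the two statements on absolute convergence for the form \eqref{Pauli}.

\begin{proof}[Proof of Cor.~\ref{corPauli}]
By mollification, write $G=G'+G''$, where $G'$ is smooth with values in $\fdom(\omega^{-1})^3$ and $\sup_x\|G''(x)\|_{\fdom(\omega^{-1})}\le\ve$. Move the contribution of $G'$ from $\bZ$ to $Z_0$, which changes neither $\fh$ nor $W^n_t$. Then $\frac12T+Z_0$ is bounded from below, uniformly in $x$, by \eqref{relT}.

Put $X^{(2)}:=X\otimes1+1\otimes\bar X$ and $D:=\nabla-(i\cA)^{(2)}$. For every $n$, the form of $\bc^n\boxplus\bc^n$ is a restriction of
\[
\fh^{(2)}[\Psi]:=\tfrac12\|D\Psi\|^2+\SP{\Psi}{(T+Z_0)^{(2)}\Psi}-2\Re\SP{\nabla\Psi}{\bZ^{(2)}\Psi}.
\]
In the last term we replace $\nabla$ by $D$. The error involves only the commutators $[Z_j,\cA_j]$, which are uniformly bounded matrices. The Cauchy-Schwarz inequality and \eqref{relT} then give
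\[
\fh^{(2)}[\Psi]\ge\tfrac14\|D\Psi\|^2-C\||A|\Psi\|^2+\big(\tfrac12-C\ve^2\big)\SP{\Psi}{T^{(2)}\Psi}-C_{G,\ve}\|\Psi\|^2.
\]
Fix $\ve$ with $C\ve^2\le\frac12$. We have $|\nabla\|\Psi(x)\||\le\|D\Psi(x)\|$, and $|A|^2\in L^{3/2}+L^\infty$ is infinitesimally form bounded with respect to $-\Delta$. So $\fh^{(2)}$ is semibounded. Prop.~\ref{propbounded} for $\bc^n\boxplus\bc^n$ and the potential $2v_n$ now shows that
\[
\limsup_{n\to\infty}\int\rho_n^2\,|W^n_t(\phi,\psi)|^2\,|w_{f,g}|\,\Id\QQ<\infty.
\]
Thus, for large $n$, the functions $\rho_nW^n_t(\phi,\psi)$ are uniformly integrable with respect to the finite measure $|w_{f,g}|\QQ$. They converge a.e. on $\Omega_\Lambda$ to $W_t(\phi,\psi)$, and the claim follows from \eqref{FKlim}.
\end{proof}

\begin{proof}[Proof of Prop.~\ref{nogo}]
Put $v(x):=\frac52x_1^4$ and $h_A:=\frac12(-i\nabla-A)^2$. The subspace $L^2(\RR^3)\psi$ reduces $H$, and there $H$ is the Friedrichs extension $h\ge0$ of $h_A-v$. The form sum of $h$ and $v$ equals $h_A$, because $h_A$ is essentially selfadjoint on $C_0^\infty(\RR^3)$ \cite{LeSi}.

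Suppose that $\mathfrak m$ exists. By Trotter's formula for form sums \cite{Kato} and dominated convergence, $e^{-I(v)}\mathfrak m$ satisfies the identity in the statement with $h_A$ in place of $H$. So does the measure $w_{f,g}e^{i\alpha_t}\QQ$, by the scalar case of \eqref{FK} and the Markov property. These two finite measures therefore agree, and $|\mathfrak m|=|w_{f,g}|e^{I(v)}\QQ$.

By Jensen's inequality, $I(v)\ge\frac52t^{-3}\big(\int_0^tB^1_s\,\Id s\big)^4$. Under every bridge measure, $\int_0^tB^1_s\,\Id s$ is a nondegenerate Gaussian variable. Hence $\EE_{y,x}[e^{I(v)}]=\infty$ for all $x$ and $y$, and $|\mathfrak m|$ has infinite mass. This is a contradiction.
\end{proof}

\end{document}
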